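\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[text={5.4in, 8.0in},centering]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bOne}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of uniform exponential contraction]
{A short proof of uniform exponential contraction for viscous
Hamilton-Jacobi equations}
\author{Claude}
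\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Khanin, Zhang and Zhang concerns the viscous Hamilton-Jacobi
equation on the torus, kicked periodically by a potential with a unique
non-degenerate minimum. It states that solutions approach the stationary
solution at an exponential rate which does not degenerate with the viscosity.

We give a short and self-contained proof, based on Gaussian bounds for the
ground state of the Hopf-Cole operator and on Jensen's inequality. No weak KAM
theory, hyperbolic dynamics or Laplace asymptotics are needed. Both the rate and
the prefactor are independent of the viscosity and of the initial condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^d = \R^d/\Z^d$ and $\nu > 0$. This paper is about the long time behavior
of the equation
\begin{equation}\label{eq:HJ}
  \varphi_t + \frac12 |\nabla \varphi|^2 = \nu \Delta \varphi + F(x,t),
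  \quad x \in \T^d .
\end{equation}
We write $\varphi^\nu_{-n}(x,t)$ for the solution which starts from
$\varphi_0 \in C(\T^d)$ at time $-n$. Constants can be added to solutions, so
distances are measured by $\|f\|_* = \inf_{a \in \R} \sup_x |f(x) + a|$, which
is half of the oscillation of $f$.

For a fixed $\nu > 0$, exponential convergence to a stationary solution goes back
to Sinai (\cite{Sinai}); see also \cite{GIKP}. His argument is based on the mixing
of a Markov chain, and the rate it provides tends to zero with $\nu$. For
$\nu = 0$, exponential convergence is a consequence of the hyperbolicity of
minimizing orbits (\cite{EKMS}, \cite{IS}, \cite{IKZ}). Khanin, Zhang and Zhang
(\cite{KZZ}) joined the two regimes: for kicked forcing, they obtained a rate
which is uniform as $\nu \to 0$. Our purpose is to give an elementary proof of
their theorem.

\subsection*{Statement of the main result}

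Let $|x|_\T$ be the distance from $x$ to $0$ in $\T^d$.

\begin{assumption}\label{as:F}
The forcing is $F(x,t) = \sum_{j \in \Z} F(x)\delta(t-j)$, where
$F \in C(\T^d)$ and, for some $b \in (0, \frac18]$,
\[
  2b\,|x|_\T^2 \le F(x) \le b^{-1} |x|_\T^2, \quad x \in \T^d .
\]
\end{assumption}

In \cite{KZZ} the potential is $C^3$, attains its minimum $F(0) = 0$ only at the
origin, and has $D^2F(0)$ positive definite. This implies Assumption~\ref{as:F},
by Taylor's formula near $0$ and compactness away from $0$.

As in \cite{KZZ}, a solution is evaluated at integer times just before the kick.
One time step thus consists of adding $F$, and then solving the unforced equation
for a unit of time. A \emph{stationary solution} is a function in $C(\T^d)$ which
this step changes only by a constant.

\begin{thmx}\label{thm:main}
Under Assumption~\ref{as:F}, there are $C, \lambda > 0$, depending only on $d$ and
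$b$, with the following property. For every $\nu > 0$ there is a stationary
solution $\psi^\nu$, unique up to a constant. It satisfies
$\|\psi^\nu\|_* \le C$, and for every $\varphi_0 \in C(\T^d)$,
\begin{equation}\label{eq:main}
  \|\varphi^\nu_{-n}(\cdot,0) - \psi^\nu\|_* \le C e^{-\lambda n}, \quad n \ge 1 .
\end{equation}
In particular, the left hand side is at most $Be^{-\lambda n}$ for all $n \ge 0$,
where $B = C + \|\varphi_0\|_*$.
\end{thmx}

The last assertion, for small $\nu$, is Theorem~1 of \cite{KZZ}. The argument
written there gives the prefactor $e^{(C + \|\varphi_0\|_*)/\nu}$ for
$n \ge C/\nu$ (see \cite[Theorem~4.1]{KZZ} and the deduction following it). Here
the prefactor does not depend on $\nu$.

\subsection*{Discussion of the result and the method}

The Hopf-Cole transformation turns a time step into a positive linear operator
$\cL$. In \cite{KZZ}, $\cL$ is conjugated using the \emph{inviscid} stationary
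solution, whose regularity is studied by weak KAM theory and unstable manifolds.
The conjugated operator is not Markov, so its partition functions have to be
estimated. This is done by Laplace's method in growing dimension, followed by a
bootstrap using the Harris theorem of \cite{HM}.

We conjugate using the \emph{viscous} stationary solution, that is, by the
positive eigenfunction $h$ of $\cL$. The result is a single reversible Markov
operator $\cP$, and no partition functions remain. The function $h$ is not
explicit, but very rough information about it is enough. There are three steps.
\begin{enumerate}
\item[Step 1.] The eigenvalue equation traps $h$ between two Gaussians of width
comparable to $\sqrt\nu$. Their exponents do not match, and do not need to: they
imply that $W = 1/h$ satisfies $\cP W \le C W^\kappa$ with $\kappa < 1$.
\item[Step 2.] Jensen's inequality allows us to iterate this bound. By
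reversibility it can be used at both ends of a path, which shows that the
logarithm of the $(2k+1)$-step transition density is $O(1 + \kappa^k/\nu)$. This
gives \eqref{eq:main} until $\kappa^k$ reaches the size $\nu$.
\item[Step 3.] From then on the density is bounded above and below uniformly in
$\nu$, so an $L^2$ spectral gap finishes the proof. The gap is obtained from the
same function $W$.
\end{enumerate}

The general tools are known. The link between the theorem and a uniform spectral
gap is pointed out in \cite{KZZ}; such gaps are often studied by harmonic
approximation (see for example \cite{DiS}), which we do not use. Conjugation by
$h$ is Doob's transform. Dividing by $h$ to obtain a Lyapunov function for it is
done by Ferr\'e, Rousset and Stoltz (\cite{FRS}). The inequality in Step~1 is a
multiplicative drift condition of the kind studied by Kontoyiannis and Meyn
(\cite{KM}), and the bound in Step~2 is a quantitative form of the intrinsic
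ultracontractivity of Davies and Simon (\cite{DS}). That a Lyapunov function gives
a spectral gap in the reversible case is shown in \cite{BBCG} and, in discrete
time, by Taghvaei and Mehta (\cite{TM}). Our proof of this fact is a variant of
the latter, using Nummelin's rank one splitting (\cite{Nummelin}) and Schur's
test. What we add is that Steps 1 and 2 hold with constants independent of $\nu$,
and can replace all of the dynamics. None of the cited results is assumed below.

We do use that all kicks are equal. The method of \cite{KZZ} was designed with
varying and random kicks in mind, and we make no claim about that setting.

\subsection*{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:hopf-cole} constructs $\cP$ and reduces
Theorem~\ref{thm:main} to Theorem~\ref{thm:kernel}, a bound on its transition
densities. The outcome of Step~1 is stated there as Proposition~\ref{prop:W}.
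\item Section~\ref{sec:contraction} carries out Steps 2 and 3, and proves
Theorem~\ref{thm:kernel}.
\item Section~\ref{sec:ground} contains the proof of Proposition~\ref{prop:W}.
\end{itemize}
Throughout, $\eps = 2\nu$. The letters $c, C$ denote positive constants which
depend only on $d$ and $b$. They may change from one occurrence to the next,
unless they carry a subscript.

\section{The viscous equation via the ground state transformation}
\label{sec:hopf-cole}

Set $u = e^{-\varphi/\eps}$. A kick multiplies $u$ by $e^{-F/\eps}$, and between
kicks $u_t = \nu \Delta u$. Therefore
\begin{equation}\label{eq:hopf-cole}
  \varphi^\nu_{-n}(\cdot,0) = -\eps \log \cL^n\bigl(e^{-\varphi_0/\eps}\bigr),
  \qquad
  \cL u(x) = \int_{\T^d} K(x,y) u(y)\, dm(y),
\end{equation}
where
\[
  K(x,y) = (2\pi)^{-d/2} \sum_{j \in \Z^d} e^{-|x-y+j|^2/(2\eps)},
  \qquad
  dm(y) = \eps^{-d/2} e^{-F(y)/\eps}\, dy .
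\]

\subsection{The ground state}

The kernel $K$ is continuous, symmetric and positive. Hence $\cL$ is compact and
self-adjoint on $L^2(m)$, and its Rayleigh quotient attains a maximum
$\Lambda > 0$. Taking the absolute value does not decrease the quotient, so there
is a maximizer $h \ge 0$. It satisfies $\cL h = \Lambda h$, which shows that $h$
is continuous and strictly positive. We normalize it by $\max h = 1$. By
\eqref{eq:hopf-cole},
\[
  \psi^\nu = -\eps \log h
\]
is a stationary solution.

\subsection{The Markov kernel}

Let $Z = \int h^2\, dm$, and let $\mu$ be the probability measure
$d\mu = Z^{-1} h^2\, dm$. Define
\begin{equation}\label{eq:P}
  \cP f(x) = \frac{\cL(hf)(x)}{\Lambda h(x)} = \int p_1(x,y) f(y)\, d\mu(y),
  \qquad
  p_1(x,y) = \frac{Z\, K(x,y)}{\Lambda\, h(x) h(y)} .
\end{equation}
Then $\cP \bOne = \bOne$. Since $p_1$ is symmetric, $\cP$ is self-adjoint on
$L^2(\mu)$ and preserves $\mu$-averages. Let $p_n$ be the kernel of $\cP^n$ with
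respect to $\mu$. It is continuous, positive and symmetric, and applying $\cP$ to
$p_n$ in \emph{either} variable gives $p_{n+1}$. In particular, the values of
$p_{n+1}$ are averages of values of $p_n$, so
\[
  D_n = \max_{x,y} |\log p_n(x,y)|
\]
is non-increasing in $n$.

\begin{theorem}\label{thm:kernel}
There are $C, \lambda > 0$, depending only on $d$ and $b$, such that for all
$\eps > 0$ we have $\eps \|\log h\|_* \le C$ and
\[
  \eps D_n \le C e^{-\lambda n}, \quad n \ge 1 .
\]
\end{theorem}

This is proved in Section~\ref{sec:contraction}. The main theorem is an immediate
consequence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f = e^{-\varphi_0/\eps}/h > 0$. After adding a constant to $\varphi_0$, we
may assume $\int f\, d\mu = 1$. Then $\cP^n f(x)$ is an average of
$p_n(x,\cdot)$, so $|\log \cP^n f| \le D_n$. By \eqref{eq:hopf-cole} and
\eqref{eq:P},
\[
  \varphi^\nu_{-n}(\cdot,0) - \psi^\nu = -n\eps \log \Lambda - \eps \log \cP^n f .
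\]
Thus $\|\varphi^\nu_{-n}(\cdot,0) - \psi^\nu\|_* \le \eps D_n \le Ce^{-\lambda n}$
for $n \ge 1$, and $\|\psi^\nu\|_* = \eps\|\log h\|_* \le C$. Uniqueness follows
by taking any other stationary solution as $\varphi_0$.
\end{proof}

For small viscosity, everything we need to know about $\cP$ is contained in the
next statement. Its proof is given in Section~\ref{sec:ground}.

\begin{proposition}\label{prop:W}
Let $W = 1/h$, $\kappa = 1-b$ and $q = 1/b$. There is $C_0 > 1$, depending only on
$d$ and $b$, such that for all $\eps \in (0,1]$:
\begin{enumerate}
\item $\cP W \le C_0 W^\kappa$;
\item $C_0^{-1} W(x)^{-q} W(y)^{-q} \le p_1(x,y) \le C_0 W(x) W(y)$ for all $x, y$;
\item $1 \le W \le e^{C_0/\eps}$ and $\int W\, d\mu \le C_0$.
\end{enumerate}
\end{proposition}

\section{Uniform convergence of the Markov kernel}
\label{sec:contraction}

In this section, (1), (2) and (3) refer to the items of Proposition~\ref{prop:W}.

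\subsection{A two-sided bound}

\begin{lemma}\label{lem:two-sided}
For $\eps \in (0,1]$ and $k \ge 0$, we have $D_{2k+1} \le C(1 + \kappa^k/\eps)$.
\end{lemma}

\begin{proof}
Let $M_k = \max \cP^k W \ge 1$. By (1) and Jensen's inequality for the concave
function $t^\kappa$,
\[
  \cP^{k+1} W \le C_0 \cP^k(W^\kappa) \le C_0 (\cP^k W)^\kappa .
\]
So $\log M_{k+1} \le \log C_0 + \kappa \log M_k$. Since $\log M_0 \le C_0/\eps$
by (3),
\begin{equation}\label{eq:Mk}
  \log M_k \le \frac{\log C_0}{1-\kappa} + \frac{C_0 \kappa^k}{\eps} .
\end{equation}
Jensen's inequality for the convex function $t^{-q}$ gives
$\cP^k(W^{-q}) \ge M_k^{-q}$. Now apply $\cP^k$ to (2), once in $x$ and once in
$y$. We get
\[
  C_0^{-1} M_k^{-2q} \le p_{2k+1}(x,y) \le C_0 M_k^2 ,
\]
and \eqref{eq:Mk} completes the proof.
\end{proof}

\subsection{The spectral gap}

Write $\|\cdot\|_2$ for the norm of $L^2(\mu)$.

\begin{lemma}\label{lem:gap}
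There is $\rho \in (0,1)$, depending only on $d$ and $b$, such that for
$\eps \in (0,1]$,
\[
  \|\cP f\|_2 \le \rho \|f\|_2 \quad \text{whenever } \int f\, d\mu = 0 .
\]
\end{lemma}

\begin{proof}
Let $\sigma = C_0^{-1/2} W^{-q}$. By (2), the operator
\[
  \cQ f = \cP f - \sigma \int \sigma f\, d\mu
\]
has the symmetric and non-negative kernel $p_1(x,y) - \sigma(x)\sigma(y)$. We
first bound its norm.

At points where $W^{1-\kappa} \ge 2C_0$, (1) gives $\cP W \le W/2$. At all other
points $W \le C$, hence $\cP W \le C$ and $\sigma \ge c$. So
$\cP W \le W/2 + C_1 \sigma$ everywhere, for some constant $C_1$. By (3) and
Jensen's inequality, $\int \sigma\, d\mu \ge c$. We can therefore fix $A > 0$,
depending only on $d$ and $b$, with $A \int \sigma\, d\mu \ge C_1$. The function
$V = A + W$ then satisfies
\[
  \cQ V \le A + \cP W - C_1 \sigma \le V - \frac{W}{2} \le \rho V,
  \qquad \rho = 1 - \frac{1}{2(A+1)},
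\]
where the last inequality uses $V \le (A+1)W$. For $g \in L^2(\mu)$, the
Cauchy-Schwarz inequality gives $(\cQ g)^2 \le (\cQ V)\, \cQ(g^2/V)$. Integrating,
and using the symmetry of $\cQ$,
\[
  \|\cQ g\|_2^2 \le \rho \int V\, \cQ(g^2/V)\, d\mu
  = \rho \int \frac{g^2}{V}\, \cQ V\, d\mu \le \rho^2 \|g\|_2^2 .
\]

Now let $f$ have mean zero, and choose $t \in \R$ with
$\int \sigma (f+t)\, d\mu = 0$. Then $\cQ(f+t) = \cP f + t$. As $\cP f$ also has
mean zero,
\[
  \|\cP f\|_2^2 + t^2 = \|\cQ(f+t)\|_2^2
  \le \rho^2 \bigl(\|f\|_2^2 + t^2\bigr) \le \rho^2 \|f\|_2^2 + t^2 . \qedhere
\]
\end{proof}

\subsection{Combining the two estimates}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $\eps \le 1$, which is the range relevant to \cite{KZZ}. The bound on
$\log h$ is contained in (3). For $l \ge 1$ and $k \ge 0$, the function
$p_l(\cdot,y) - 1$ has mean zero, and
\[
  p_{2l+k}(x,y) - 1
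  = \int \bigl(p_l(x,\cdot) - 1\bigr)\, \cP^k \bigl(p_l(\cdot,y) - 1\bigr)\, d\mu .
\]
By Lemma~\ref{lem:gap}, this is at most $(e^{D_l} - 1)^2 \rho^k$ in absolute value.
Since $p_{2l+k} \ge e^{-D_l}$ and $|\log t| \le |t-1|/\min\{t,1\}$, we obtain
\begin{equation}\label{eq:decay}
  D_{2l+k} \le e^{D_l} \bigl(e^{D_l} - 1\bigr)^2 \rho^k .
\end{equation}
Fix $k \ge 0$ and take $l = 2k+1$, so that $2l + k = 5k+2$.

\textbf{Case 1}: $\kappa^k \ge \eps$. By Lemma~\ref{lem:two-sided},
$\eps D_{5k+2} \le \eps D_l \le C \kappa^k$.

\textbf{Case 2}: $\kappa^k < \eps$. By Lemma~\ref{lem:two-sided}, $D_l \le C$.
Then \eqref{eq:decay} gives $\eps D_{5k+2} \le C \rho^k$.

In both cases $\eps D_{5k+2} \le C \max\{\kappa,\rho\}^k$. Also $\eps D_1 \le C$
by Lemma~\ref{lem:two-sided}. As $D_n$ is non-increasing, the theorem holds for
$\eps \le 1$ with $e^{-5\lambda} = \max\{\kappa,\rho\}$.

The range $\eps > 1$ is easier. The Fourier series
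\[
  K(x,y) = \eps^{d/2} \prod_{i=1}^d
  \Bigl(1 + 2\sum_{r \ge 1} e^{-2\pi^2 r^2 \eps} \cos 2\pi r (x_i - y_i)\Bigr)
\]
shows that $\log K$ has oscillation at most $C/\eps$. The same is then true of
$\log h$, because $\Lambda h = \cL h$, and of $\log p_1$, by \eqref{eq:P}. Since
$p_1$ has average $1$, we get $D_1 \le C/\eps$. In particular (1), (2), (3) hold
with the constant function $\bOne$ in place of $W$, for a suitable $C_0$. The proof
of Lemma~\ref{lem:gap} used nothing else about $W$, so \eqref{eq:decay} remains
valid, with a possibly different $\rho < 1$. For $l = 1$ it gives
$\eps D_{k+2} \le C\rho^k$. Decreasing $\lambda$ if necessary, we are done.
\end{proof}

\section{Estimate of the ground state}
\label{sec:ground}

It remains to prove Proposition~\ref{prop:W}. In this section $\eps \in (0,1]$ and
\[
  s(x) = e^{-|x|_\T^2/\eps} .
\]
Assumption~\ref{as:F} enters only through the following lemma.

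\begin{lemma}\label{lem:gauss}
We have
\[
  c\, s(x) s(y) \le K(x,y) \le C, \qquad
  c \le \int s^2\, dm \le m(\T^d) \le C, \qquad
  \cL \bOne \le C s^b .
\]
\end{lemma}

\begin{proof}
Represent $x-y$ by $z \in [-\frac12,\frac12]^d$. For $j \in \Z^d$ we have
$|z+j|^2 - |z|^2 \ge \sum_i (j_i^2 - |j_i|) \ge 0$. As $\eps \le 1$, the series
defining $K$ is therefore comparable to its largest term:
\[
  c\, e^{-|x-y|_\T^2/(2\eps)} \le K(x,y) \le C e^{-|x-y|_\T^2/(2\eps)} .
\]
The first claim follows, since $\frac12 |x-y|_\T^2 \le |x|_\T^2 + |y|_\T^2$.

Next, $m(\T^d) \le \eps^{-d/2} \int_{\R^d} e^{-2b|y|^2/\eps}\, dy = C$. The ball
$|y|_\T < \sqrt\eps/2$ has volume $c\,\eps^{d/2}$, and $s^2 e^{-F/\eps} \ge c$ on
it. This proves the second claim.

Finally, since $2b \le \frac14$,
\[
  \tfrac14 |x-y|_\T^2 + F(y) \ge 2b \bigl(|x-y|_\T^2 + |y|_\T^2\bigr)
  \ge b |x|_\T^2 .
\]
Hence
\[
  \cL\bOne(x) \le C s(x)^b\, \eps^{-d/2} \int_{\T^d} e^{-|x-y|_\T^2/(4\eps)}\, dy
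  \le C s(x)^b . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:h}
We have $c \le \Lambda \le C$, $c \le Z \le C$, and $c\, s \le h \le C s^b$.
\end{lemma}

\begin{proof}
The equation $\Lambda h = \cL h$, the bound $h \le 1$ and Lemma~\ref{lem:gauss}
give
\begin{equation}\label{eq:sandwich}
  c\, s(x) \int s h\, dm \le \Lambda h(x) \le \cL\bOne(x) \le C s(x)^b .
\end{equation}
Multiply the first inequality by $s(x)$, integrate with respect to $m$, and cancel
$\int sh\, dm$. This gives $\Lambda \ge c \int s^2\, dm \ge c$, and then
\eqref{eq:sandwich} gives $h \le C s^b$.

Evaluating $\Lambda h = \cL h$ at a point where $h = 1$, we find
$\Lambda \le C \int h\, dm \le C$. In particular $\int h\, dm \ge c$. Since
$m(\T^d) \le C$, H\"older's inequality now yields
\[
  C \ge Z = \int h^2\, dm \ge c, \qquad \int h^{1+q}\, dm \ge c .
\]
The upper bound on $h$ says that $s \ge c\, h^q$. So $\int sh\, dm \ge c$, and the
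first inequality of \eqref{eq:sandwich} becomes $h \ge c\, s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
We use Lemmas~\ref{lem:gauss} and \ref{lem:h}.

(1): Since $hW = \bOne$ and $s \le Ch$,
\[
  \cP W = \frac{\cL \bOne}{\Lambda h} \le \frac{C s^b}{h}
  \le C h^{b-1} = C W^\kappa .
\]

(2): By \eqref{eq:P}, $p_1(x,y)$ is comparable to $K(x,y) W(x) W(y)$. The upper
bound follows from $K \le C$. The lower bound follows from $W \ge 1$,
$K(x,y) \ge c\, s(x)s(y)$ and $s \ge c\, W^{-q}$.

(3): We have $1 \le W \le C/s \le C e^{d/(4\eps)} \le e^{C/\eps}$, and
$\int W\, d\mu = Z^{-1} \int h\, dm \le C$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Because the prefactor is uniform, the estimate survives at $\nu = 0$. Let
$T\varphi(x) = \min_y \{\varphi(y) + F(y) + \frac12 |x-y|_\T^2\}$ be the
Lax-Oleinik operator. For fixed $n$, the function in \eqref{eq:hopf-cole} tends
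pointwise to $T^n \varphi_0$ as $\eps \to 0$. Applying \eqref{eq:main} to two
initial conditions and passing to the limit, we get
$\|T^n \varphi_0 - T^n \varphi_1\|_* \le 2Ce^{-\lambda n}$ for all $n \ge 1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBCG}
D.~Bakry, F.~Barthe, P.~Cattiaux, and A.~Guillin.
A simple proof of the Poincar\'e inequality for a large class of probability
measures including the log-concave case.
\emph{Electron. Commun. Probab.}, 13:60--66, 2008.

\bibitem{DS}
E.~B. Davies and B.~Simon.
Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet
Laplacians.
\emph{J. Funct. Anal.}, 59:335--395, 1984.

\bibitem{DiS}
M.~Disertori and S.~Sodin.
Semi-classical analysis of non self-adjoint transfer matrices in statistical
mechanics. I.
arXiv:1407.7804.

\bibitem{EKMS}
W.~E, K.~Khanin, A.~Mazel, and Ya.~Sinai.
Invariant measures for Burgers equation with stochastic forcing.
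\emph{Ann. of Math.}, 151:877--960, 2000.

\bibitem{FRS}
G.~Ferr\'e, M.~Rousset, and G.~Stoltz.
More on the long time stability of Feynman-Kac semigroups.
arXiv:1807.00390.

\bibitem{GIKP}
D.~Gomes, R.~Iturriaga, K.~Khanin, and P.~Padilla.
Viscosity limit of stationary distributions for the random forced Burgers equation.
\emph{Mosc. Math. J.}, 5:613--631, 2005.

\bibitem{HM}
M.~Hairer and J.~C. Mattingly.
Yet another look at Harris' ergodic theorem for Markov chains.
In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI},
pages 109--117. Birkh\"auser, 2011.

\bibitem{IKZ}
R.~Iturriaga, K.~Khanin, and K.~Zhang.
Exponential convergence of solutions for random Hamilton-Jacobi equations.
arXiv:1703.10218.

\bibitem{IS}
R.~Iturriaga and H.~S\'anchez-Morgado.
Hyperbolicity and exponential convergence of the Lax-Oleinik semigroup.
\emph{J. Differential Equations}, 246:1744--1753, 2009.

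\bibitem{KZZ}
K.~Khanin, K.~Zhang, and L.~Zhang.
Uniform exponential contraction for viscous Hamilton-Jacobi equations.
arXiv:2104.15036.

\bibitem{KM}
I.~Kontoyiannis and S.~P. Meyn.
Large deviations asymptotics and the spectral theory of multiplicatively regular
Markov processes.
\emph{Electron. J. Probab.}, 10:61--123, 2005.

\bibitem{Nummelin}
E.~Nummelin.
\emph{General Irreducible Markov Chains and Non-Negative Operators}.
Cambridge University Press, 1984.

\bibitem{Sinai}
Ya.~G. Sinai.
Two results concerning asymptotic behavior of solutions of the Burgers equation
with force.
\emph{J. Stat. Phys.}, 64:1--12, 1991.

\bibitem{TM}
A.~Taghvaei and P.~G. Mehta.
On the Lyapunov Foster criterion and Poincar\'e inequality for reversible Markov
chains.
arXiv:2005.08145.

\end{thebibliography}

\end{document}
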